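\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Words of minimal rank]{Words of minimal rank and
constant-class-to-one factor codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Allahbakhshi, Hong
  and Jung that the constant-class-to-one factor codes between irreducible
  shifts of finite type are exactly the bi-class-closing ones. We also obtain
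  their characterisation for sofic images, and their theorem that a
  class-closing code onto a shift of finite type is continuing. The method is
  to let words act on sets of vertices and to consider the words whose action
  has the smallest image.
\end{abstract}
\maketitle

\section{Introduction}

  By a theorem of Nasu \cite{Nas83}, the constant-to-one factor codes between
  irreducible shifts of finite type are the bi-closing ones. For a code with
  infinite fibres, Allahbakhshi and Quas \cite{AQ13} replaced the counting of
  preimages by the counting of \emph{transition classes}. The least number of
  classes over a point is the \emph{class degree}. Allahbakhshi, Hong and
  Jung \cite{AHJ15} then extended Nasu's theorem: between irreducible shifts
  of finite type, the number of classes is constant precisely when the code
  is \emph{bi-class-closing}. When the image is only assumed to be sofic,
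  they showed that this number is constant precisely when the code is
  class-closing on one side and \emph{continuing}, in the sense of
  \cite{BT84}, on the other.

  The only earlier proof we know is the original one, which rests on three
  previous results. The first describes the class degree by transition blocks
  \cite{AQ13}. The second says that distinct classes over a right transitive
  point are mutually separated \cite[Theorem~4.4]{AHJ14}. It is proved by
  first constructing a right transitive point in each class, and is carried
  over to arbitrary fibres by a limiting argument \cite[Lemma~5.2]{AHJ15}.
  The third says that a right closing factor code between irreducible shifts
  of finite type is right continuing, and is applied to an auxiliary cover of
  the image.

  The proof given here assumes none of these results, and uses neither
  transitive points nor an auxiliary cover. Present the code as a labelling
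  of a graph. Each word then defines a map on the sets of vertices, and we
  call the size of the image of this map its \emph{rank}. If a word has
  minimal rank, every word that can follow it acts injectively on that image.
  This one fact gives both the separation of classes and the continuing
  property.

  Words of minimal rank are a classical tool in the theory of automata
  \cite[Chapter~9]{BPR10}, and are close in spirit to the magic words of
  finite-to-one codes \cite[\S9.1]{LM95}. The image we consider is the row
  space of a Boolean matrix, for which see \cite{PW70}. The closest algebraic
  work is that of Perrin and Ryzhikov \cite[Theorem~20]{PR21}, who describe
  the elements of minimal rank in a transitive monoid of relations. They use
  the Boolean rank, whereas we count the elements of the row space. The
  arguments which we adapt from \cite{AHJ15,AQ13} are credited where they
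  occur.

  In \S3 we describe the words of minimal rank and relate them to transition
  classes. In \S4 we show that class-closing codes onto shifts of finite type
  are continuing (see Theorem~\ref{thm:continuing}). In \S5 we deduce the
  characterisations of constant-class-to-one codes (see
  Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\section{Backgrounds}

  We follow \cite{LM95} for the basic notions of symbolic dynamics.
  Throughout, $\pi:X\to Y$ is a factor code from an irreducible shift of
  finite type onto a sofic shift, and $\B(Y)$ is the set of words of $Y$.
  Recall that $Y$ is of finite type when it is \emph{$N$-step} for some $N$,
  that is, when $uw,wv\in\B(Y)$ and $|w|\ge N$ imply $uwv\in\B(Y)$. Two
  points are \emph{left asymptotic} if they agree on some $(-\infty,n]$, and
  \emph{right asymptotic} if they agree on some $[n,\infty)$.

  For preimages $x,x'$ of $y\in Y$, write $x\to^r x'$ if for every $m$ some
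  preimage of $y$ agrees with $x$ on $(-\infty,m]$ and is right asymptotic to
  $x'$. If also $x'\to^r x$, the two points are \emph{right equivalent},
  written $x\sim^r x'$. The classes of this equivalence relation are the
  \emph{right (transition) classes}. Their number over $y$ is denoted by
  $d^r_\pi(y)$, and the \emph{class degree} is
  $d_\pi=\min_{y\in Y}d^r_\pi(y)$.

  The code $\pi$ is \emph{constant-class-to-one} if $d^r_\pi(y)$ does not
  depend on $y$. It is \emph{right class-closing} if left asymptotic points
  with the same image are always right equivalent. It is \emph{right
  continuing} if, whenever $y\in Y$ is left asymptotic to $\pi(x)$, some
  preimage of $y$ is left asymptotic to $x$. Reversing time gives the
  definitions of left equivalence, left classes, and left class-closing and
  left continuing codes. The prefix \emph{bi-} means that both versions of a
  property hold.

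  A conjugacy and its inverse are sliding block codes, so these notions are
  unchanged when $X$ is recoded. Passing to a higher block presentation, we
  therefore assume from now on that $X$ is the set of bi-infinite paths in an
  irreducible finite graph with vertex set $\V$, and that $\pi$ reads labels
  on the edges. A path $x$, finite or infinite, is indexed by an interval of
  integers, and its edge $x|_n$ goes from the vertex $x(n)$ to the vertex
  $x(n+1)$.

  Suppose that two paths $x,x'$ have the same label $w$ on $[m,n)$. A
  \emph{bridge} from $x$ to $x'$ over $[m,n)$ is a path labelled $w$ from
  $x(m)$ to $x'(n)$. A \emph{2-way bridge} consists of a bridge in each
  direction. A bridge extends, along $x$ on the left and along $x'$ on the
  right, to every larger interval on which the labels agree. Two points with
  the same image are right equivalent exactly when they have 2-way bridges
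  over intervals lying arbitrarily far to the right, and similarly on the
  left. In particular, right equivalence of such points depends only on their
  right tails.

\section{Minimal words and class degree}

  For $S\subset\V$ and a word $w$, let $S\cdot w$ be the set of terminal
  vertices of the paths labelled $w$ which start in $S$. We write $I\cdot w$
  for $\{I\}\cdot w$. This action preserves unions and satisfies
  $(S\cdot u)\cdot v=S\cdot uv$. A word $w$ belongs to $\B(Y)$ if and only if
  $\V\cdot w\ne\emptyset$.

  \begin{definition}
    For a nonempty word $w\in\B(Y)$, put
    \[ \LL(w)=\{S\cdot w\mid S\subset\V\}. \]
    The \emph{rank} of $w$ is $|\LL(w)|$, and $w$ is \emph{minimal} if its
    rank is the least possible. A \emph{row} of $w$ is a nonempty set of the
    form $I\cdot w$ with $I\in\V$. An \emph{atom} of $\LL(w)$ is a nonempty
    member which contains no other nonempty member.
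  \end{definition}

  Thus $\LL(w)$ consists of all the unions of rows of $w$, including
  $\emptyset$.

  \begin{example}
    Take the graph of \cite[Example~4.9]{AHJ15}. It has vertices $I,J$, edges
    $I\to I$, $I\to J$, $J\to I$ labelled $0$, and a loop labelled $1$ at
    each vertex. Every word $1^n$ has rank $4$. The word $0$ has the
    overlapping rows $\{I\}$ and $\{I,J\}$, and has rank $3$. The word $00$
    has the single row $\{I,J\}$, and is minimal of rank $2$.
  \end{example}

  \begin{lemma}\label{lem:extension}
    Let $w$ be minimal and $uwv\in\B(Y)$, where $u$ and $v$ may be empty.
    Then $uwv$ is minimal, $\LL(uw)=\LL(w)$, and the map $S\mapsto S\cdot v$
    is injective on $\LL(w)$. In particular, $S\cdot v\ne\emptyset$ for every
    nonempty $S\in\LL(w)$.
  \end{lemma}
  \begin{proof}
    Whether or not $w$ is minimal, we have $\LL(uw)\subset\LL(w)$ and
    $\LL(wv)=\{S\cdot v\mid S\in\LL(w)\}$. So extending a word cannot
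    increase its rank. For minimal $w$ the words $uw$, $wv$ and $uwv$ must
    then have the same rank as $w$, which gives the first three assertions.
    The last follows from injectivity, since $\emptyset\cdot v=\emptyset$.
  \end{proof}

  The next lemma is the main step.

  \begin{lemma}\label{lem:rows}
    If $w$ is minimal, then its rows are atoms of $\LL(w)$, and distinct rows
    are disjoint.
  \end{lemma}
  \begin{proof}
    Take a row $I\cdot w$, an atom $A$ and a vertex $J\in A$. Let $u$ be the
    label of a path from $J$ to $I$. Then
    $A\cdot uw\supset I\cdot w\ne\emptyset$, and as $A\subset\V\cdot w$ we
    get $wuw\in\B(Y)$. The map $S\mapsto S\cdot uw$ sends the finite set
    $\LL(w)$ into itself, so by Lemma~\ref{lem:extension} it is a
    permutation. It preserves inclusion, and so does its inverse, which is
    one of its powers. Hence $A\cdot uw$ is an atom, and therefore
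    \[ A\cdot uw=I\cdot w. \]
    This shows that every row is an atom. Moreover, $u$ depended only on $J$
    and $I$. So any atom $A'$ containing $J$ satisfies
    $A'\cdot uw=I\cdot w=A\cdot uw$, which forces $A'=A$. Thus distinct atoms
    are disjoint.
  \end{proof}

  It follows that a minimal word with $d$ rows has rank $2^d$. All minimal
  words therefore have the same number of rows, and \emph{we denote this
  number by $d$ for the rest of the paper}. The second part of the following
  lemma takes the place of the separation results \cite[Theorem~4.4]{AHJ14}
  and \cite[Lemma~5.2]{AHJ15}.

  \begin{lemma}\label{lem:bridges}
    Let $y\in Y$ and suppose that $w=y|_{[m,n)}$ is minimal.
    \begin{enumerate}
      \item Among any $d+1$ preimages of $y$, some two have a 2-way bridge
      over $[m,n)$.
      \item If $x,x'$ are preimages of $y$ with a bridge from $x$ to $x'$
      over some interval, then they have a 2-way bridge over $[m,n)$.
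    \end{enumerate}
  \end{lemma}
  \begin{proof}
    For preimages $x,x'$ of $y$, the rows $A=x(m)\cdot w$ and
    $A'=x'(m)\cdot w$ contain $x(n)$ and $x'(n)$, respectively. If $A=A'$,
    there is thus a 2-way bridge over $[m,n)$. Since $w$ has $d$ rows, (1)
    follows.

    For (2), extend the given bridge to an interval $[k,l)\supset[m,n)$, and
    put $u=y|_{[k,m)}$ and $v=y|_{[n,l)}$. By Lemmas~\ref{lem:extension}
    and~\ref{lem:rows}, the row $x(k)\cdot uw$ is an atom of
    $\LL(uw)=\LL(w)$. It contains $A$, so it equals $A$. Likewise
    $x'(k)\cdot uw=A'$. Hence $A\cdot v=x(k)\cdot uwv$ and
    $A'\cdot v=x'(k)\cdot uwv$ are rows of the minimal word $uwv$. Both
    contain $x'(l)$, so they are equal, and $A=A'$ by injectivity.
  \end{proof}

  We now identify $d$. The rerouting statement in the next proof is a version
  for vertices of \cite[Theorem~4.22]{AQ13}, of which we give a direct proof.
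  The closing pigeonhole argument is the usual one for class degrees; compare
  \cite[\S3]{AHJ15}.

  \begin{proposition}\label{prop:degree}
    We have $d_\pi=d$, and every $y\in Y$ with $d^r_\pi(y)=d$ contains a
    minimal word.
  \end{proposition}
  \begin{proof}
    Let $y$ have finitely many right classes, with representatives
    $x_1,\dots,x_k$. We show that $y$ contains a word of rank at most $2^k$.
    The sets
    \[ P_m=\{(I,i)\in\V\times\{1,\dots,k\}\mid x_i(m)\in I\cdot y|_{[0,m)}\},
       \qquad m>0, \]
    increase with $m$, so we can fix $m$ such that $P_m$ contains all of
    them. Put $M=\{x_1(m),\dots,x_k(m)\}$. For $n>m$, call a path $\alpha$
    whose label on $[0,n)$ is $y|_{[0,n)}$ \emph{$n$-routable} if some path
    labelled $y|_{[0,n)}$ from $\alpha(0)$ to $\alpha(n)$ is in $M$ at time
    $m$.

    Each preimage $x$ of $y$ is $n$-routable for some $n$. Indeed,
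    $x\sim^r x_i$ for some $i$. So $(x(0),i)$ lies in some $P_{m'}$, hence in
    $P_m$, which gives a bridge from $x$ to $x_i$ over $[0,m)$. Follow it by
    a bridge from $x_i$ to $x$ over some $[m,n)$.

    Consequently there is $n>m$ such that every path indexed by $[-n,n)$ and
    labelled $y|_{[-n,n)}$ is $n$-routable. Otherwise choose a counterexample
    $\alpha_n$ for each $n$. A subsequence converges coordinatewise to a
    preimage $x$ of $y$, which is $n_0$-routable for some $n_0$. Some
    $\alpha_n$ with $n\ge n_0$ agrees with $x$ on $[0,n_0)$. It is then
    $n_0$-routable, hence $n$-routable, a contradiction.

    For such an $n$, the words $u=y|_{[-n,m)}$ and $v=y|_{[m,n)}$ satisfy
    \[ S\cdot uv=\bigl((S\cdot u)\cap M\bigr)\cdot v
       \qquad\text{for all }S\subset\V. \]
    As $M$ has at most $2^k$ subsets, $2^d\le|\LL(uv)|\le2^k$. So $k\ge d$,
    and if $k=d$ then $uv$ is minimal.

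    It remains to find a point with at most $d$ right classes. By
    irreducibility, some periodic point of $Y$ contains a minimal word. Given
    $d+1$ of its preimages, Lemma~\ref{lem:bridges}(1) provides a pair with a
    2-way bridge over each occurrence of this word. One pair serves for
    infinitely many occurrences to the right, and this pair is right
    equivalent.
  \end{proof}

\section{Class-closing factor codes}

  This section proves the following result, which is
  \cite[Theorem~4.1]{AHJ15}. From \S3 it needs only
  Lemma~\ref{lem:extension}.

  \begin{theorem}\label{thm:continuing}
    Suppose that $Y$ is of finite type. If $\pi$ is right (resp., left)
    class-closing, then it is right (resp., left) continuing.
  \end{theorem}

  We first show that a class-closing code has a delay. The statement and the
  compactness argument come from \cite[Theorem~4.4]{AHJ15}. There the
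  argument is applied to paths leaving a single vertex and is followed by an
  induction; it can be applied to the general case at once.

  \begin{lemma}\label{lem:delay}
    If $\pi$ is right class-closing, there is $D>0$ with the following
    property. Whenever two paths of length at least $D$ have the same label
    and start in a common set $I\cdot u$, where $I\in\V$ and $u\in\B(Y)$,
    there is a bridge from the first to the second.
  \end{lemma}
  \begin{proof}
    Otherwise there are arbitrarily long counterexamples, which we index from
    time $0$. A subsequence converges to a pair of right infinite paths
    $\alpha,\beta$ with the same label. On each $[0,n)$ this pair agrees with
    a counterexample. So there is no bridge from $\alpha$ to $\beta$, and
    $\alpha(0),\beta(0)$ lie in a common set $I\cdot u$. Take paths
    $\gamma,\gamma'$ labelled $u$ from $I$ to $\alpha(0),\beta(0)$, and a
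    left infinite path $\lambda$ ending at $I$. The points
    $\lambda\gamma\alpha$ and $\lambda\gamma'\beta$ are left asymptotic and
    have the same image, but are not right equivalent. This is a
    contradiction.
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:continuing}]
    By symmetry we may suppose that $\pi$ is right class-closing. Take $D$ as
    in Lemma~\ref{lem:delay} and so large that $Y$ is $D$-step. Let $y\in Y$
    be left asymptotic to $\pi(x)$. After a shift, they agree on
    $(-\infty,0)$.

    By irreducibility, a path with a minimal label can be prolonged to end at
    $x(-D)$. Let $I$ be the initial vertex of the prolonged path and $w$ its
    label. Then $w$ is minimal and $x(-D)\in I\cdot w$. Hence
    $wy|_{[-D,0)}\in\B(Y)$, and since $Y$ is $D$-step,
    $wy|_{[-D,n)}\in\B(Y)$ for all $n\ge0$. Lemma~\ref{lem:extension} now
    gives
    \[ (I\cdot w)\cdot y|_{[-D,n)}\ne\emptyset\qquad\text{for all }n\ge0. \]
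    By compactness there is a path $\beta$ labelled $y|_{[-D,\infty)}$ with
    $\beta(-D)\in I\cdot w$. Lemma~\ref{lem:delay} gives a bridge from $x$ to
    $\beta$ over $[-D,0)$. Following $x$, then this bridge, then $\beta$, we
    obtain a preimage of $y$ which is left asymptotic to $x$.
  \end{proof}

\section{Constant-class-to-one factor codes}

  Two implications remain to be proved before the main theorem.

  \begin{proposition}\label{prop:necessary}
    If $\pi$ is constant-class-to-one, then $Y$ is of finite type, $\pi$ is
    bi-class-closing, and the left and right classes coincide.
  \end{proposition}
  \begin{proof}
    By Proposition~\ref{prop:degree}, every point of $Y$ contains a minimal
    word. By compactness there is $N$ such that every word of $Y$ of length
    at least $N$ contains a minimal word, and so is itself minimal.

    Let $uw,wv\in\B(Y)$ with $|w|\ge N$. Then $\V\cdot uw$ is a nonempty
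    member of $\LL(w)$, so $\V\cdot uwv\ne\emptyset$ by
    Lemma~\ref{lem:extension}. Thus $Y$ is $N$-step.

    Now let two points with the same image be asymptotic or equivalent, on
    either side. In each case there is a bridge from one to the other. By
    Lemma~\ref{lem:bridges}(2) they have a 2-way bridge over every interval
    of length $N$, so they are both left and right equivalent. This proves
    the other two assertions.
  \end{proof}

  For the converse we follow \cite[Proposition~5.5]{AHJ15}, with a single
  minimal word in place of a left transitive tail.

  \begin{proposition}\label{prop:sufficient}
    If $\pi$ is right class-closing and left continuing, then
    $d^r_\pi(y)=d_\pi$ for every $y\in Y$.
  \end{proposition}
  \begin{proof}
    Since $d_\pi=d$, it is enough to show that among any preimages
    $x_0,\dots,x_d$ of $y$, two are right equivalent. By irreducibility, some
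    $y'\in Y$ contains a minimal word and is right asymptotic to $y$. As
    $\pi$ is left continuing, each $x_i$ is right asymptotic to a preimage
    $x'_i$ of $y'$. By Lemma~\ref{lem:bridges}(1) there is a bridge from
    $x'_i$ to $x'_j$ for some $i\ne j$. It yields a preimage $z$ of $y'$
    which is left asymptotic to $x'_i$ and right asymptotic to $x'_j$. As
    $\pi$ is right class-closing, $x'_i\sim^r z$. These two points have the
    same right tails as $x_i$ and $x_j$, so $x_i\sim^r x_j$.
  \end{proof}

  The main theorem follows. It contains
  \cite[Corollary~5.4 and Theorem~5.6]{AHJ15}. In that paper, the fact that a
  continuing code has an image of finite type is taken from Yoo \cite{Yoo13};
  here Proposition~\ref{prop:necessary} supplies the finite type property.

  \begin{theorem}\label{thm:main}
    For a factor code $\pi$ from an irreducible shift of finite type $X$ onto
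    a sofic shift $Y$, the following are equivalent:
    \begin{enumerate}
      \item $\pi$ is constant-class-to-one.
      \item $\pi$ is bi-class-closing and $Y$ is of finite type.
      \item $\pi$ is right class-closing and left continuing.
      \item $\pi$ is left class-closing and right continuing.
      \item All points of $Y$ have the same number of left classes.
    \end{enumerate}
    When they hold, $\pi$ is bi-continuing and its left and right classes
    coincide.
  \end{theorem}
  \begin{proof}
    Proposition~\ref{prop:necessary}, Theorem~\ref{thm:continuing} and
    Proposition~\ref{prop:sufficient} give, in this order,
    \[ (1)\implies(2)\implies(3)\implies(1). \]
    Reversing time leaves (2) unchanged and turns (1) and (3) into (5) and
    (4). So all five conditions are equivalent. The last assertion follows
    from (3), (4) and Proposition~\ref{prop:necessary}.
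  \end{proof}

  The equivalence of (1) and (2) gives the extension of Nasu's theorem,
  \cite[Corollary~5.7]{AHJ15}.

  \begin{corollary}\label{cor:main}
    Between irreducible shifts of finite type, the constant-class-to-one
    factor codes are exactly the bi-class-closing factor codes.
  \end{corollary}

\end{document}
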